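\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\sO}{\mathcal O}
\newcommand{\sL}{\mathcal L}
\newcommand{\PP}{\mathbf P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\add}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathfrak d}

\begin{document}
\title{Horrocks Correspondence and Surfaces of Fano Type}
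\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the projective plane and on the quadric surface, vector bundles are classified by a fixed finite list of
cohomology modules. We find all smooth polarized varieties of dimension at least two, in characteristic zero, on which
such a list determines every vector bundle. They are the surfaces of Fano type, with any polarization. Among them, the
surfaces on which stable equivalence classes of bundles correspond one to one to all modules of finite length are the
del Pezzo surfaces polarized by a rational multiple of the anticanonical class.
\end{abstract}

\section*{Introduction}

Let $X$ be a smooth projective variety of dimension $n\geq 2$ over an algebraically closed field $k$ of characteristic
zero, and let $\sO(1)$ be an ample line bundle. Write $H^i_*(E)=\bigoplus_t H^i(X,E(t))$. A vector bundle $E$ is ACM if
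$H^i_*(E)=0$ for $0<i<n$. By a theorem of Horrocks \cite{Ho}, the module $H^1_*(E)$ classifies bundles on $\PP^2$ up to
line bundle summands. On $\PP^n$ with $n\geq 3$ his classification uses extension classes as well as modules.

Malaspina and Rao \cite{MR1} carried the theorem for the plane over to the smooth quadric surface, with spinor bundles
$\Sigma_1,\Sigma_2$. They classify bundles without ACM summands by triples $(M,W,V)$, which can be read from the three
modules $H^1_*(E)$, $H^1_*(E\otimes\Sigma_1)$, $H^1_*(E\otimes\Sigma_2)$ and the multiplication maps between them. In
\cite{MR2} they prove a uniqueness theorem on every smooth ACM variety. There the invariants are Horrocks' data together
with submodules indexed by ACM bundles, and the ACM bundles required depend on $E$. The list of invariants is fixed and
finite for quadrics and for the Veronese surface, which carry only finitely many indecomposable ACM bundles up to twist.

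We ask on which varieties a fixed finite list of cohomology modules is enough. Taking a direct sum, such a list is
given by one nonzero vector bundle $G$. Put
$$\Lambda_G=H^0_*(G^\vee\otimes G),\qquad M_G(E)=\bigoplus_{0<i<n}H^i_*(G^\vee\otimes E).$$
Each summand of $M_G(E)$ is a graded right $\Lambda_G$-module of finite length, and the action of $\Lambda_G$ records the
multiplication maps between the members of the list. Isomorphisms $M_G(E)\cong M_G(F)$ are understood to be
$\Lambda_G$-linear and to preserve the degree and the index $i$. Let $\add G$ be the category of direct summands of
finite sums of twists $G(t)$. We call $E$ and $F$ \emph{$G$-stably equivalent} if $E\oplus A\cong F\oplus A'$ for some
$A,A'\in\add G$. Recall that $X$ is \emph{of Fano type} if there is an effective $\mathbb Q$-divisor $\Delta$ with
$(X,\Delta)$ klt and $-(K_X+\Delta)$ ample.

Our result is the following (Theorems \ref{uniqueness} and \ref{existence}).

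\begin{maintheorem}
{\rm (A)} The following are equivalent.
\begin{enumerate}
\item There is a bundle $G$ such that $M_G(E)\cong M_G(F)$ implies $E\cong F$, for all vector bundles $E,F$ on $X$.
\item There is a bundle $G$ such that $M_G(E)\cong M_G(F)$ implies that $E$ and $F$ are isomorphic up to ACM summands.
\item $X$ is a surface of Fano type.
\end{enumerate}
{\rm (B)} Let $X$ be a surface. There is a bundle $G$ for which $E\mapsto M_G(E)$ is a bijection from $G$-stable
equivalence classes of vector bundles to isomorphism classes of graded $\Lambda_G$-modules of finite length if and only
if $X$ is a del Pezzo surface and $\sO(1)$ is a rational multiple of $-K_X$.
\end{maintheorem}

So the uniqueness theorem of \cite{MR1} extends to every polarized surface of Fano type, with no summands discarded, and
in this form it extends no further. The number of ACM bundles plays no role. For the surfaces in (A) that are not in (B)
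we do not describe which modules occur.

The main result is (A). The ``if'' part of (B) is in essence known from the theory of cluster tilting subcategories of
vector bundles \cite{HIMO}, applied to the helices of \cite{KN,BS}. We include a short proof of it.

In Section 1 we show that on a surface (1) and (2) are both equivalent to the vanishing of certain Yoneda products.
This uses the technique of ghost maps (see \cite{Ro}) and a lifting argument going back to Maranda (see
\cite[Ch.~6]{Yo}, \cite{CHP}). In Section 2 we construct different bundles with the same module whenever (3) fails.
Section 3 proves the fact behind the converse: over $\Qbar$, the sections of an adjoint line bundle are spanned by
traces of Jacobians of maps from covers to projective space. This does for us what Frobenius splitting does for globally
$F$-regular varieties \cite{SS}. Its proof combines integration over cycles, as in Andreotti and Norguet \cite{AN},
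with the relation between differential forms and the $K$-theory of cones \cite{Sr,CHSW,CHWW}. The theorem is proved in
Section 4, and Section 5 gives examples.

\section{The $G$-sequences of a bundle}

Let $R=H^0_*(\sO_X)$ and $\omega=\omega_X$. A bundle is \emph{free} if it is a sum of line bundles $\sO(t)$. A graded
$\Lambda_G$-module is the same thing as a contravariant linear functor on $\add G$. On a surface, $M_G(E)$ is the functor
$\Ext^1(-,E)$. The module $M_{G\oplus G'}(E)$ determines $M_G(E)$, so in (1) and (2) we are free to enlarge $G$.

The Krull--Schmidt theorem holds for bundles and for graded modules of finite length. Hence, when $M_G(E)\cong M_G(F)$, we
may cancel the common summands of $E$ and $F$. If $E$ and $F$ have no common summand, every composite $E\to F\to E$ is
nilpotent. Also, an exact sequence of bundles $0\to C\to E\to B\to 0$ with $E\cong B\oplus C$ splits, as one sees by
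applying $\Hom(B,-)$ and counting dimensions.

In the rest of this section $X$ is a surface.

\begin{definition}
A short exact sequence of vector bundles is a \emph{$G$-sequence} if it stays exact under $\Hom(V,-)$ for all
$V\in\add G$. We say that $G$ \emph{kills products} if $\xi_1\xi_0=0$ in $\Ext^2(Q,C)$ for any two $G$-sequences
$$\xi_0:\ 0\to Q'\to A\to Q\to 0,\qquad \xi_1:\ 0\to C\to A'\to Q'\to 0 .$$
\end{definition}

Every bundle $E$ has a $G$-sequence $0\to E'\to G_0\to E\to 0$ with $G_0\in\add G$. It is obtained from a finite set of
generators of $H^0_*(G^\vee\otimes E)$.

\begin{lemma}\label{twins}
If $G$ does not kill products, there are non-isomorphic bundles $E,F$ with $M_G(E)\cong M_G(F)$.
\end{lemma}

\begin{proof}
Let $\xi_0,\xi_1$ be as above, with $\xi_1\xi_0\neq0$. Choose $d$ such that $R_d$ annihilates $M_G(A)$ and generates
$\sO(d)$. Define a bundle $B$ by
\begin{equation}\label{defB}
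0\to B\to Q'\oplus \bigl(R_d\otimes A(-d)\bigr)\to A\to 0,
\end{equation}
and let $p:B\to Q'$ be the projection. The composite $B\to Q'\to A$ factors through the multiplication map
$R_d\otimes A(-d)\to A$, so it is zero on $M_G$. Since $\xi_0$ is a $G$-sequence, $M_G(Q')\to M_G(A)$ is injective.
Therefore $M_G(p)=0$.

Let $0\to C\to E\to B\to 0$ be the pull-back of $\xi_1$ by $p$. If it were split, then by (\ref{defB}) the class
$(\xi_1,0)$ would come from $\Ext^1(A,C)$. So would $\xi_1$, giving $\xi_1\xi_0=0$. Hence $E\not\cong B\oplus C$.

The connecting map $M_G(B)\to H^2_*(G^\vee\otimes C)$ factors through $M_G(p)$, so $M_G(E)\to M_G(B)$ is onto. The sequence
$0\to M_G(C)\to M_G(A')\to M_G(Q')$ is exact, and $M_G(E)\to M_G(A')$ lands in $M_G(C)$ because $M_G(p)=0$. This is a
retraction of $M_G(C)\to M_G(E)$. Thus $M_G(E)\cong M_G(B\oplus C)$.
\end{proof}

The next lemma holds on every surface. It deals with bundles whose first cohomology has a bounded annihilator.

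\begin{lemma}\label{maranda}
For each $c\geq 1$ there is a bundle $G_c$ with the following property. If $E$ and $F$ have no common summand,
$R_{\geq c}$ annihilates $H^1_*(E)$ and $H^1_*(F)$, and $M_{G_c}(E)\cong M_{G_c}(F)$, then $E=F=0$.
\end{lemma}

\begin{proof}
Let $I\subset R$ be the ideal spanned by the homogeneous $x$ such that $x\cdot 1_E$ factors through a free bundle for
every $E$ with $R_{\geq c}H^1_*(E)=0$. We claim that $I$ has no zeros on $X$.

Given $p\in X$, take a finite map $g:X\to\PP^2$, \'etale at $p$, with $g^*\sO(1)=\sO(l)$. Take a linear form $y$ not
vanishing at $g(p)$. On $\PP^2$ there is an exact sequence $0\to g_*E\to L^0\to L^1\to0$ with $L^0,L^1$ free. Its class
is killed by $y^c$, so $y^c\cdot 1_{g_*E}$ factors through $L^0$. Let $\omega_g$ be the relative dualizing line bundle.
The composite of the adjunction maps
$$E\to g^!g_*E=g^*g_*E\otimes\omega_g\to E\otimes\omega_g$$
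is multiplication by the section $\theta$ of $\omega_g$ given by the trace of $g$, and $\theta(p)\ne0$. Choose a section
$w$ of some $\omega_g^{-1}(e)$ with $w(p)\neq0$. Then $w\theta\,g^*y^c\cdot 1_E$ factors through $(g^*L^0)(e)$. As
$w\theta\, g^*y^c$ does not depend on $E$, the claim follows.

So $I$ contains $R_d$ for large $d$. Choose $x_1,x_2,x_3\in I$ of the same degree $d\geq c$ and without common zero. Let
$K$ be the kernel of $(x_1^2,x_2^2,x_3^2):3\sO(-2d)\to\sO$, and put $G_c=\sO\oplus K^\vee$. Write $P=H^0_*(E)$ and
$P'=H^0_*(F)$. The kernel of $H^1_*(K\otimes E)\to 3H^1_*(E(-2d))$ is $P/(x_1^2,x_2^2,x_3^2)P$. Hence an isomorphism
$M_{G_c}(E)\cong M_{G_c}(F)$ gives an isomorphism of graded $R$-modules
$$\phi:P/(x_1^2,x_2^2,x_3^2)P\longrightarrow P'/(x_1^2,x_2^2,x_3^2)P' .$$

Let $x$ be one of the $x_i$, and let $W$ be a graded module with $(0:_Wx^2)=(0:_Wx)$. Then any map $P\to W/x^2W$ agrees
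modulo $x$ with a map $P\to W$. Indeed, the obstruction lies in the image of $\Ext^1_R(P,x^2W)\to\Ext^1_R(P,xW)$. The
isomorphism $x:xW\to x^2W$ identifies this map with multiplication by $x$, which is zero because $x\in I$.

We apply this in turn to
$$(W,x)=(P'/(x_1^2,x_2^2)P',\,x_3),\quad (P'/x_1^2P',\,x_2),\quad (P',\,x_1).$$
In the last two cases $x$ is a nonzerodivisor. In the first, the $x_3$-power torsion embeds in a twist of $H^1_*(F)$, so
it is killed by $x_3$. We obtain $f:E\to F$ inducing $\phi$ modulo $(x_1,x_2,x_3)$, and in the same way $f':F\to E$
inducing $\phi^{-1}$. The nilpotent map $f'f$ is the identity on $P/(x_1,x_2,x_3)P$. Hence $E=0$, and by symmetry $F=0$.
\end{proof}

\begin{proposition}\label{criterion}
On a surface, each of the conditions {\rm(1)} and {\rm(2)} of the main theorem holds if and only if some bundle kills
products.
\end{proposition}

\begin{proof}
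Clearly (1) implies (2). If $G$ satisfies (2), then $G\oplus G_1$ satisfies (1): after cancelling common summands, two
bundles with the same module are ACM, and Lemma \ref{maranda} applies with $c=1$. A bundle satisfying (1) kills products,
by Lemma \ref{twins}.

Now let $G$ kill products, and put $G'=G^\vee\oplus\sO$. Splicing two $G$-sequences gives
$0\to C\to V_1\to V_0\to E^\vee\to 0$ with $V_0,V_1\in\add G$ and with zero class in $\Ext^2(E^\vee,C)$. So $E^\vee$ is a
direct summand of the complex $V_1\to V_0$ in the derived category. Dualizing, we get a triangle and maps
$$V^1[-1]\xrightarrow{u}Z\xrightarrow{v}V^0\to V^1,\qquad E\xrightarrow{i}Z\xrightarrow{\rho}E,$$
with $V^0,V^1\in\add{G'}$ and $\rho i=1$.

Choose $c\geq1$ with $R_{\geq c}M_{G'}(G')=0$. We claim that any homomorphism $\phi:M_{G'}(E)\to M_{G'}(F)$ agrees on
$R_{\geq c}M_{G'}(E)$ with one induced by a map $E\to F$. The class $\rho u\in\Ext^1(V^1,E)$ restricts to zero on $V^0$.
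So does $\phi(\rho u)$, and therefore $\phi(\rho u)=\rho'u$ for some $\rho':Z\to F$. Let $\beta:G'(t)[-1]\to E$ lie in
$R_{\geq c}M_{G'}(E)$. Then $vi\beta$ lies in $R_{\geq c}M_{G'}(V^0)=0$, so $i\beta=uj$ for some $j:G'(t)\to V^1$. Hence
$$\phi(\beta)=\phi(\rho uj)=\rho'uj=\rho'i\beta,$$
and $\rho'i:E\to F$ is the required map.

Suppose that $E$ and $F$ have no common summand and have isomorphic modules for $G'\oplus G_c$. By the claim, some
composite $E\to F\to E$ is the identity on $R_{\geq c}M_{G'}(E)$. It is also nilpotent, so $R_{\geq c}H^1_*(E)=0$. The
same holds for $F$. Lemma \ref{maranda} gives $E=F=0$, so $G'\oplus G_c$ satisfies (1).
\end{proof}

\section{Bundles with the same module}

We begin with higher dimensions, where no choice of $G$ can replace Horrocks' extension classes.

\begin{proposition}\label{higher}
Let $n\geq3$. For every $G$ there are bundles $E,F$ with $M_G(E)\cong M_G(F)$ that are not isomorphic up to ACM summands.
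\end{proposition}

\begin{proof}
We may assume that $\sO$ is a summand of $G$. Take a finite map $g:X\to\PP^n$ with $g^*\sO(1)=\sO(l)$, and put
$W=\bigoplus_{j=0}^{l-1}g_*(G^\vee(j))$. For a bundle $V$ on $\PP^n$ we have
$H^i_*(G^\vee\otimes g^*V)=H^i_*(W\otimes V)$, up to regrading. Some power $x=x_0^c$ of a coordinate kills the extension
class of a surjection from a free bundle onto $W$. Then $x\cdot1_W$ factors through a free bundle. So if a cohomology
module or a connecting map vanishes on $\PP^n$ in all twists, then $x$ kills the corresponding module or map for
$G^\vee\otimes g^*(-)$.

On $\PP^n$, push out the Koszul sequence $0\to\Omega^3(3)\to\binom{n+1}3\sO\to\Omega^2(3)\to0$ by a nonzero map
$\Omega^3(3)\to\Omega^1(1)$, given by contraction with a bivector. The result does not split, as $H^0(\Omega^1(1))=0$. Its
connecting maps vanish in all twists, because $H^1_*(\Omega^3)=0$ and $H^3(\Omega^1(-2))=0$. Pull it back by
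$(x_i)\mapsto(x_i^a)$ with $a>2c$, and call the resulting class $\zeta\in\Ext^1(B,C)$. This operation extends scalars on
all the modules $H^i_*$, along a free ring extension with a monomial basis containing $x^2$. Hence $x^2\zeta\neq0$, the
connecting maps of $\zeta$ vanish, and for each $0<i<n$ one of $H^i_*(B)$, $H^i_*(C)$ is zero.

It follows that $g^*(x\zeta)$ gives a short exact sequence on each $H^i_*(G^\vee\otimes-)$. For $0<i<n$ one end of that
sequence is killed by $x$, so its push-out by $x$ splits over $\Lambda_G$. Let $E$ be the middle term of
$g^*(x^2\zeta)$ and $F$ the sum of its ends. Then $M_G(E)\cong M_G(F)$, and $h^0(E(t))=h^0(F(t))$ for all $t$.

Suppose $E\oplus A\cong F\oplus A'$ with $A,A'$ ACM. By Horrocks' splitting criterion $g_*A$ and $g_*A'$ are free. They
have the same Hilbert function, so they are isomorphic, and $g_*E\cong g_*F$. Thus $x^2\zeta\otimes g_*\sO_X$ splits.
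This is impossible, since $\sO$ is a summand of $g_*\sO_X$.
\end{proof}

For the rest of this section $X$ is a surface. The first half of the next proof is a known description of surfaces of
Fano type; compare \cite{HP}.

\begin{lemma}\label{curve}
If $X$ is not of Fano type, there are an irreducible curve $D\subset X$ and an integer $t_0$ such that, for all
$m\geq0$ and $t\geq t_0$, every section of $\omega^{-m}(-t)$ vanishes to order at least $m+2$ along $D$.
\end{lemma}

\begin{proof}
If $-K_X$ is not big, there are no nonzero sections for $t\geq1$, and any $D$ will do. Otherwise let $-K_X=P+N$ be the
Zariski decomposition. We show that $N$ has a coefficient $\geq1$.

Assume not. Suppose that the support of $N$ contains a connected reduced curve of positive arithmetic genus, and let $Z$
be a minimal one. Then $(K_X+Z)\cdot C\geq0$ for every component $C$ of $Z$; otherwise $C$ would be a smooth rational
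curve with $C\cdot(Z-C)\leq1$, and could be removed. Let $N_Z$ be the part of $N$ supported on $Z$. Since
$K_X\cdot C=-N\cdot C$, we get $(Z-N_Z)\cdot C\geq(K_X+Z)\cdot C\geq0$. As $Z-N_Z$ is effective and nonzero, this
contradicts the negative definiteness of the support of $N$. So there is no such $Z$. Hence $N$ has simple normal
crossing support and $(X,N)$ is klt. The divisor $P$ is nef and big, so there is an effective $N'$ with $P-\epsilon N'$
ample for all small $\epsilon>0$. Then $\Delta=N+\epsilon N'$ shows that $X$ is of Fano type, a contradiction.

Let $D$ be a component of $N$ with coefficient $\geq1$. Let $N_1$ be the $\mathbb Q$-divisor supported on $N$ with
$N_1\cdot C=-\deg\sO(1)|_C$ for each component $C$ of $N$. By negative definiteness, a divisor supported on $N$ that has
nonpositive degree on each such $C$ is effective. So $N_1$ is effective, and all its coefficients are positive because
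$N_1\cdot C<0$. If $F\in|\omega^{-m}(-t)|$ and $F'$ is its part supported on $N$, then $(F'-mN-tN_1)\cdot C\leq0$ for all
$C$. Hence $F\geq mN+tN_1$, which proves the lemma.
\end{proof}

At a point $x$ of a surface, $\Ext^2(\sO_x,\sO_x)$ is generated by a product of two extensions. We will use $D$ to turn
this product into a product of $G$-sequences. Write $\tr:\Ext^2(F,F\otimes\omega)\to k$ for the trace of Serre duality.
It satisfies $\tr(ab)=\pm\tr(ba)$, where we omit shifts and twists by $\omega$ from the notation for morphisms.

\begin{definition}
A \emph{model} of a coherent sheaf $F$ is a contravariant linear functor $\Gamma$ from vector bundles to finite
dimensional vector spaces, together with a natural map $\Gamma\to\Hom(-,F)$. We require, for each bundle $V$, that
$\Gamma(V(-t))$ be zero for $t\ll0$ and map isomorphically onto $\Hom(V(-t),F)$ for $t\gg0$. A morphism of models is a
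compatible pair of maps of functors and of sheaves. We write $\Gamma\otimes\omega$ for the model
$\Gamma(-\otimes\omega^{-1})$ of $F\otimes\omega$.

A \emph{$G$-obstruction} consists of
\begin{itemize}
\item two complexes of models $\Gamma_{i+1}\to\Theta_i\to\Gamma_i$ $(i=0,1)$ that are short exact on $\add G$ and lie over
short exact sequences of sheaves, with classes $\xi_i\in\Ext^1(F_i,F_{i+1})$;
\item a morphism $\psi:\Gamma_2\to\Gamma_0\otimes\omega$ with $\tr(\psi\xi_1\xi_0)\neq0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{obstruction}
If $X$ is not of Fano type, there is a $G$-obstruction for every $G$.
\end{lemma}

\begin{proof}
Take $D$ as in Lemma \ref{curve}, a smooth point $x$ of $D$, and local coordinates $u,v$ at $x$ with $D=\{u=0\}$. Put
$\eta=du\wedge dv/u$. For a bundle $V$, let $V^\vee_x$ be the stalk of its dual. Let $\sL(V)\subset V^\vee_x[1/u]$ be the
$\sO_{X,x}$-module generated by all the elements
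$$\sigma\cdot\eta^{m},\qquad m\geq0,\quad \sigma\in\Hom(V,\omega^{-m}),$$
and put $\sL_i(V)=\sL(V)\cap u^iV_x^\vee$. These are functors of $V$, with three properties.
\begin{itemize}
\item For $t\gg0$ and $i\geq0$ we have $\sL_i(V(-t))=u^iV^\vee(t)_x$, by global generation.
\item For $t\ll0$ we have $\sL_0(V(-t))=\sL_2(V(-t))$. This follows from Lemma \ref{curve}, after embedding $V^\vee$ as a
subbundle of a free bundle.
\item Multiplication by $\eta$ maps $\sL_{i+1}(V)$ into $\sL_i(V\otimes\omega^{-1})$.
\end{itemize}
Let $A_{ij}=\sL_i/\sL_j$. It is a submodule of $u^iV_x^\vee/u^jV_x^\vee$, so it is finitely generated and has no
$v$-torsion. Hence for every $V$ we have exact sequences
$$0\to A_{01}/v\xrightarrow{v}A_{01}/v^2\to A_{01}/v\to0,\qquad 0\to A_{12}/v\to A_{02}/v\to A_{01}/v\to0 .$$
By the first two properties these are sequences of models. They lie over the self-extensions $\sO_{X,x}/(u,v^2)$ and
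$\sO_{X,x}/(u^2,v)$ of the skyscraper sheaf $\sO_x$, whose product generates $\Ext^2(\sO_x,\sO_x)$. By the third
property, $\eta$ gives a morphism $\psi:A_{12}/v\to(A_{01}/v)\otimes\omega$ lying over an isomorphism
$\sO_x\to\sO_x\otimes\omega$. Therefore $\tr(\psi\xi_1\xi_0)\neq0$.
\end{proof}

\begin{proposition}\label{necessary}
If $X$ is not of Fano type, no bundle kills products.
\end{proposition}

\begin{proof}
Put $G^+=G\oplus(G\otimes\omega^{-1})$. We first show how to pass from a $G^+$-obstruction to a $G$-obstruction made of
syzygies.

For a model $\Gamma$ and a bundle $V$, the $R$-module $\bigoplus_t\Gamma(V(-t))$ is finitely generated. So we can choose
$P_0\in\add{G^+}$, $P_1,P_2\in\add G$ and $\gamma_i\in\Gamma_i(P_i)$ such that $\gamma_i:\Hom(-,P_i)\to\Gamma_i$ is onto on
$\add{G^+}$ for $i=0$, and on $\add G$ for $i=1,2$. For $i=0,1$ lift $\gamma_i$ to $\tilde\gamma_i\in\Theta_i(P_i)$. Define
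$$\Gamma_i'=\ker\gamma_i,\qquad
\Theta_i'=\ker\bigl((\gamma_{i+1},\tilde\gamma_i):\Hom(-,P_{i+1}\oplus P_i)\to\Theta_i\bigr).$$
These are models of the kernels of the corresponding surjections of sheaves. By the snake lemma the complexes
$\Gamma'_{i+1}\to\Theta_i'\to\Gamma_i'$ are short exact on $\add G$, and so are the sequences of sheaves below them. The
element $\psi\gamma_2\in\Gamma_0(P_2\otimes\omega^{-1})$ lifts to a map $P_2\to P_0\otimes\omega$, which induces
$\psi':\Gamma_2'\to\Gamma_0'\otimes\omega$.

Let $\delta_i:F_i\to F_i'[1]$ be the class of $0\to F_i'\to P_i\to F_i\to0$, and let $\lambda_i:F_i'\to F_{i+1}$ be the
restriction of $\tilde\gamma_i$. Up to sign, $\xi_i=\lambda_i\delta_i$, $\xi_i'=\delta_{i+1}\lambda_i$ and
$\psi'\delta_2=\delta_0\psi$. So, up to sign,
$$\tr(\psi'\xi_1'\xi_0')=\tr(\delta_0\psi\lambda_1\delta_1\lambda_0)=\tr(\psi\lambda_1\delta_1\lambda_0\delta_0)
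=\tr(\psi\xi_1\xi_0)\neq0 ,$$
and we have a $G$-obstruction.

Start from a $(G^+)^+$-obstruction, given by Lemma \ref{obstruction}, and do this twice. After the first step each sheaf
$F$ is torsion free and its model is a subfunctor of $\Hom(-,F)$. After the second step each sheaf $F$ is therefore
reflexive, hence locally free, and its model is all of $\Hom(-,F)$. We have obtained two $G$-sequences with nonzero
product.
\end{proof}

\section{The trace of a differential form}

We use the following facts about negative cyclic homology $HN$ and Hochschild homology $HH$, taken over $\mathbb Q$, of
schemes of finite type over $\Qbar$.

\begin{itemize}
\item[(a)] The homotopy fibre of the Chern character $\mathrm{ch}:K\to HN$ satisfies cdh descent
\cite[Theorem 4.6]{CHSW}. In particular, let $\tilde Z\to Z$ be proper and an isomorphism outside a closed subscheme
$\Pi$, with reduced preimage $D$. Then this fibre takes the square formed by $D,\tilde Z,\Pi,Z$ to a homotopy cartesian
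square.
\item[(b)] The formula $a_0\otimes\dots\otimes a_p\mapsto a_0\,da_1\cdots da_p/p!$ defines natural maps
$\epsilon:HN_i(V)\to HH_i(V)\to\bigoplus_pH^{p-i}(V,\Omega^p_V)$, compatible with Zariski Mayer--Vietoris sequences. The
second arrow is an isomorphism for smooth $V$. Connes' operator $HH_0(V)\to HN_1(V)$ corresponds under these maps to the
exterior derivative (\cite[\S\S2.3, 3.4]{Lo}, \cite{We}).
\end{itemize}
The ground field matters here: over $\Qbar$, absolute and relative differentials agree.

Let $P=\PP^r$, and let $\theta\in H^0(P,\Omega^r_P\otimes\omega_P^{-1})$ be the tautological section.

\begin{theorem}\label{traces}
Let $S$ be a smooth projective variety of dimension $r\geq 1$ over $\Qbar$, and let $L$ be an ample line bundle on $S$.
Then $H^0(S,\omega_S\otimes L)$ is spanned by the forms $\Tr_\pi(s\cdot g^*\theta)$, where $Y$ is a smooth projective
variety of dimension $r$, $\pi:Y\to S$ is surjective, $g:Y\to P$ is a morphism, and
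$s\in H^0(Y,\pi^*L\otimes g^*\omega_P)$.
\end{theorem}

\begin{proof}
Let $0\neq e\in H^r(S,L^{-1})$. By Serre duality it is enough to find one such form that pairs nontrivially with $e$.

\emph{Step 1: a family of cones.} Put $D=S\times P$ and $M=L\boxtimes\omega_P$. Let $U$ be the total space of $M$. Let
$\tilde Z$ be the $\PP^1$-bundle obtained by adding a section at infinity, which we identify with $D$. The complement of
the zero section in $\tilde Z$ is $\tilde C=\Spec_D\bigoplus_{m\geq0}M^m$. Set
$$\mathcal R=\sO_P\oplus\bigoplus_{m\geq2}H^0(S,L^m)\otimes\omega_P^m,\qquad
C=\Spec_P\mathcal R\ \subset\ Z=\Proj_P\mathcal R[z],$$
with $\deg z=1$. The term $m=1$ is left out on purpose. The variety $Z$ is projective of dimension $2r+1$. Since $L$ is
ample, the natural map $q:\tilde Z\to Z$ contracts $D$ onto the locus of vertices $\Pi\cong P$, and maps $U$
isomorphically onto $Z\setminus\Pi$. Thus $Z=U\cup C$ and $\tilde Z=U\cup\tilde C$ are open covers with the same
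intersection. Let $\partial$ denote the Mayer--Vietoris boundary for either cover.

\emph{Step 2: a linear form.} The tautological section $s$ of $M$ on $U$ has a simple pole along $D$. So we have a class
$$\alpha=e\cdot s\cdot\theta\in H^r(\tilde Z,\Omega^r_{\tilde Z}(D)).$$
Let $w$ be a local fibre coordinate on $\tilde C$. A function on $C$ is congruent modulo $w^2$ to a function on $P$, so
its differential is congruent modulo $w$ to a form on $P$. As $\dim P=r$, pull-back maps $\Omega^{r+1}_Z$ into
$\Omega^{r+1}_{\tilde Z}(-D)$. We can therefore define
$$\lambda:H^{r+1}(Z,\Omega_Z^{r+1})\to\Qbar,\qquad\lambda(\gamma)=\int_{\tilde Z}q^*\gamma\cup\alpha ,$$
where $\int$ is the trace map of Serre duality.

Choose $\eta\in H^0(\omega_S\otimes L)$ with $\int_S\eta\cup e\neq0$, and $0\ne\kappa\in H^r(P,\omega_P)$. The class
$\eta\boxtimes\kappa\in H^r(D,\Omega_S^r\otimes M)$ defines a class $\mu\in H^r(\tilde C,\Omega^r_{\tilde C})$, since
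sections of $M$ are functions on $\tilde C$. In \v Cech cochains $\mu=w\mu_0$ and $\alpha=w^{-1}\alpha_0$, where
$\mu_0,\alpha_0$ are $r$-forms from $D$. So $d\mu\cup\alpha$ has a simple pole along $D$, with residue
$\mu_0\cup\alpha_0$. Restricting $d\mu$ to $U\cap C$, we get
\begin{equation}\label{residue}
\lambda(\partial\,d\mu)=\pm\int_{\tilde Z}\partial(d\mu\cup\alpha)=\pm\int_D\mathrm{Res}(d\mu\cup\alpha)
=\pm\int_S\eta\cup e\cdot\int_P\kappa\cup\theta\neq0 .
\end{equation}

\emph{Step 3: lifting to $K$-theory.} By (b) there is $\nu\in HN_1(\tilde C)$ with $\epsilon(\nu)=d\mu$. Put
$y=\partial(\nu|_{U\cap C})\in HN_0(Z)$, so that $\epsilon(y)=\partial\,d\mu$. The class $y$ vanishes on $C$, hence on
$\Pi$. It vanishes on $\tilde Z$ because $\nu|_{U\cap C}$ extends to $\tilde C$. Since $D$ is a retract of $\tilde Z$, the
map $HN_1(\tilde Z)\to HN_1(D)$ is onto. It follows that $y$ maps to zero in $\pi_0$ of the homotopy fibre product
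$HN(\tilde Z)\times_{HN(D)}HN(\Pi)$. So $y$ comes from the total fibre of the square for $HN$. By (a), $\mathrm{ch}$ is an
equivalence between the total fibres for $K$ and for $HN$. Hence $y\in\mathrm{ch}(K_0(Z))$.

\emph{Step 4: moving a cycle off $\Pi$.} As $Z$ is projective, $K_0(Z)$ is generated by vector bundles. The Koszul
complex of a very ample linear system expresses the class of a bundle through its positive twists, so globally generated
bundles suffice. These are pulled back from Grassmannians. By (\ref{residue}) and the naturality of
$\epsilon\circ\mathrm{ch}$, there is a morphism $f$ from $Z$ to a Grassmannian $\mathrm{Gr}$ such that $\lambda\circ f^*$
is nonzero on $H^{r+1}(\mathrm{Gr},\Omega^{r+1})$. That space is spanned by the classes of Schubert varieties of
codimension $r+1$. Let $W$ be one with $\lambda(f^*[W])\neq0$.

Translating $W$ does not change its class. By Kleiman's transversality theorem \cite{Kl}, a general translate misses
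$f(\Pi)$, which has dimension at most $r$, and is generically transverse to $f|_U$. Then $f^{-1}(W)$ is a union of
projective varieties $Y_i\subset U$ of dimension $r$, and $f^*[W]$ is the image of $\sum[Y_i]$ from cohomology with
supports in $f^{-1}(W)$. So $\lambda(f^*[W])$ is the sum of the integrals of $\alpha$ over resolutions of the $Y_i$. For
one of these resolutions $Y$, with its projections $\pi$ to $S$ and $g$ to $P$, we have
$$\int_Y\pi^*e\cup(s\cdot g^*\theta)\neq0 .$$
In particular $\pi^*e\neq0$, so $\pi$ is surjective. The integral equals $\int_Se\cup\Tr_\pi(s\cdot g^*\theta)$.
\end{proof}

We return to the field $k$. A surface over $k$ need not be defined over $\Qbar$, so we apply the theorem to the total
space of a family. The parameters of the family appear below as derivations of $k$.

\begin{corollary}\label{cover}
Let $X$ be a surface of Fano type. Fix a canonical divisor $K$ and an effective divisor $H\in|\sO(l)|$, $l\geq1$. There
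exist integers $m\geq1$ and $r\geq2$, derivations $\partial_1,\dots,\partial_{r-2}$ of the field $k$, a finite cover
$\pi:Y\to X$ by a normal, possibly disconnected surface, and rational functions $s,u_1,\dots,u_r$ on $Y$, with the
following properties.
\begin{enumerate}
\item If $h$ is the smallest effective divisor with $\dv u_a+h\geq0$ for all $a$, then
$$\dv s\geq(r+1)h+\pi^*K+\tfrac1m\pi^*H .$$
\item Let $x$ be a general closed point of $X$, and fix a basis of $T_xX$. For $y\in\pi^{-1}(x)$ let
$\dd_1,\dd_2:\sO_{Y,y}\to k$ be the lifts of this basis, and put $\dd_{2+i}(f)=\partial_i(f(y))$. Then
$$\sum_{y\in\pi^{-1}(x)}s(y)\,\det(\dd_pu_a)_{1\leq p,a\leq r}\neq0 .$$
\end{enumerate}
\end{corollary}

\begin{proof}
Choose $\Delta\geq0$ and $m$ such that $(X,\Delta+H/m)$ is klt and $A=-K-\Delta-H/m$ is ample. Write $K=\dv\eta$ for a
rational $2$-form $\eta$. All these data come from a surface $X_0$ over a subfield $k_0\subset k$ that is finitely
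generated over $\Qbar$. Let $t_1,\dots,t_{r-2}$ be a transcendence basis of $k_0$, and extend the derivations
$\partial/\partial t_i$ to derivations $\partial_i$ of $k$. Let $F$ be the function field of $X_0$, and put
$\Omega=\eta\wedge dt_1\wedge\dots\wedge dt_{r-2}\in\Omega^r_{F/\Qbar}$.

Embed $X_0$ by a multiple of $A$, take the closure over a projective model $B$ of $k_0$, and normalize. This gives a
projective $\Qbar$-variety $\mathcal X\to B$ with generic fibre $X_0$, and an ample $\mathbb Q$-divisor $\mathcal A$ on
$\mathcal X$ restricting to $A$. Take a log resolution $\rho:\mathcal X'\to\mathcal X$ with an effective divisor $N$ such
that $-N$ is $\rho$-ample and the union of the supports of $N$ and $\rho^*\mathcal A$ has simple normal crossings. The
coefficients of $\dv\Omega+\rho^*\mathcal A$ along divisors dominating $B$ are discrepancies of $(X_0,\Delta+H/m)$, so
they exceed $-1$. Put
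$$\mathcal A'=\rho^*\mathcal A-\epsilon N+B',$$
where $\epsilon>0$ is a small rational number and $B'$ is the pull-back of a suitable effective ample Cartier divisor on
$B$. Then $\mathcal A'$ is ample and all coefficients of $\dv\Omega+\mathcal A'$ exceed $-1$.

By Kawamata's covering lemma \cite[Proposition 4.1.12]{La} there is a finite cover $S\to\mathcal X'$, with $S$ smooth, on
which $\mathcal A'$ pulls back to an integral divisor $L$. Under ramification of index $e$, a coefficient $a>-1$ of
$\dv\Omega+\mathcal A'$ gives the coefficient $e(a+1)-1>-1$ of the integral divisor $\dv_S\Omega+L$. So
$\Omega\in H^0(S,\omega_S(L))$, and its trace to $F$ is a nonzero multiple of $\Omega$. By Theorem \ref{traces}, one of the
forms $s\cdot g^*\theta$ has nonzero trace to $F$.

Let $F'$ be the function field on which this form lives, and let $u_1,\dots,u_r\in F'$ be the affine coordinates of $g$.
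We write the form as $s\,du_1\wedge\dots\wedge du_r$, where $s$ is now an element of $F'$. For every divisorial valuation
$v$ of $F'$,
$$v(s)+v(L)\geq(r+1)\max\{0,-v(u_1),\dots,-v(u_r)\}.$$
If $v$ lies over a curve of $X_0$, then $v(L)\leq v(A)\leq -v(K+H/m)$. So (1) holds on the normalization of $X_0$ in $F'$,
and on its base change $Y$ to $k$.

The trace of $s\,du_1\wedge\dots\wedge du_r$ is $f\Omega$ with $0\neq f\in F$. At a general point $x$ the cover is
\'etale, and the sum in (2) is the value of $f\Omega$ on the corresponding $r$ derivations of $\sO_{X,x}$. Since
$\dd_1,\dd_2$ kill the $t_j$ and $\dd_{2+i}t_j=\delta_{ij}$, this value is $f(x)\,\eta(\dd_1,\dd_2)\neq0$.
\end{proof}

\section{The module of a bundle}

Let $X$ be a surface of Fano type, and keep the notation of Corollary \ref{cover}. We will use the cover to compute the
trace of a product of $G$-sequences from finitely many spaces of global sections.

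Let $S=k[y_0,\dots,y_r]$. We consider graded $S$-modules $M$ with finite dimensional components. Write $[M]$ for the
subquotient of $M$ in degrees $0,\dots,r$. The groups $\Ext^p([M],[N])$ are taken in the category of graded modules
concentrated in those degrees. By the Koszul resolution, a class $\zeta\in\Ext^r([M],[N])$ is represented by a map
$z:\wedge^rS_1\to\Hom(M_0,N_r)$. For a homomorphism $\phi:N\to M(-r-1)$ of graded $S$-modules put
$$(\phi,\zeta)=\sum_{a=0}^r(-1)^a\tr_{M_0}\bigl(\phi\circ y_a\circ
z(y_0\wedge\dots\wedge\widehat{y_a}\wedge\dots\wedge y_r)\bigr).$$
This depends only on $\zeta$. Indeed, if $z$ is the coboundary of $z'$, the sum consists of terms
$\tr(\phi y_ay_bz'_{ab})$ and $\tr(\phi y_az'_{ab}y_b)=\tr(\phi y_by_az'_{ab})$, where $z'_{ab}$ is the value of $z'$ on the
product omitting $y_a$ and $y_b$. The terms for $(a,b)$ and $(b,a)$ have opposite signs and cancel.

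For a derivation $\partial$ of $k$, let $M^\partial$ be $M\oplus M$, with the $y_a$ acting diagonally and with
$c\in k$ acting by $c(f,f')=(cf,cf'+\partial(c)f)$. This is a self-extension of $M$ that is functorial in $M$. Let
$\delta_M\in\Ext^{r-2}([M],[M])$ be the product of these extensions for $\partial_1,\dots,\partial_{r-2}$. For
$\xi\in\Ext^2([M],[N])$ define
$$\{\phi,\xi\}=(\phi,\xi\,\delta_M).$$
The classes $\delta_M$ commute with module maps. So the cyclic property of the matrix trace gives
\begin{equation}\label{cyclic}
\{\phi,\,b\,\xi\, a\}=\{a\,\phi\, b,\,\xi\}
\end{equation}
for maps of graded modules $a:M'\to M$, $b:N\to N'$ and $\phi:N'\to M'(-r-1)$.

\begin{proposition}\label{sufficient}
On a surface of Fano type, with any polarization, some bundle kills products.
\end{proposition}

\begin{proof}
For integers $i,j$ put
$$V_{i,j}=\pi_*\sO_Y\bigl(\lfloor ih+\tfrac jm\pi^*H\rfloor\bigr).$$
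These sheaves are reflexive, hence vector bundles, and $V_{i,j+m}\cong V_{i,j}(l)$. Set $u_0=1$. By Corollary
\ref{cover}(1), multiplication by rational functions gives commuting maps
$$u_a:V_{i,j}\to V_{i+1,j},\qquad \iota:V_{i,j}\hookrightarrow V_{i,j+1},\qquad
s:V_{i+r+1,j+1}\to V_{i,j}\otimes\omega^{-1}.$$
For a sheaf $F$ let $\Gamma_j(F)=\bigoplus_i\Hom(V_{-i,j},F)$. It is a graded $S$-module, with $y_a$ acting by $u_a$. We
get commuting natural maps
$$\iota:\Gamma_{j+1}(F)\to\Gamma_j(F),\qquad s:\Gamma_j(F\otimes\omega)\to\Gamma_{j+1}(F)(-r-1).$$
We will show that
$$G=\bigoplus_{i=0}^r\ \bigoplus_{j=0}^{m-1}V_{-i,j}$$
kills products. Let $\xi\in\Ext^2(Q,C)$ be the product of two $G$-sequences. By Serre duality we must prove that
$\tr(\psi\xi)=0$ for every $\psi:C\to Q\otimes\omega$.

For every integer $j$ the functor $[\Gamma_j]$ is exact on $G$-sequences. So the two sequences give classes
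$\xi^{(j)}\in\Ext^2([\Gamma_jQ],[\Gamma_jC])$, and $\xi^{(j)}\iota=\iota\,\xi^{(j+1)}$. Put
$J_j=\{\iota s\psi,\xi^{(j)}\}$. By (\ref{cyclic}),
$$J_j=\{s\psi,\xi^{(j)}\iota\}=\{s\psi,\iota\,\xi^{(j+1)}\}=\{s\psi\iota,\xi^{(j+1)}\}=J_{j+1}.$$
For $j\gg0$ we have $\Hom(V_{0,j},Q)=0$, so $J_j=0$. Hence $J_j=0$ for all $j$. It remains to show that for $j\ll0$ the
number $J_j$ is a nonzero multiple of $\tr(\psi\xi)$.

Fix $j$ so negative that $Q\otimes\omega$ and all the terms of the two sequences are acyclic for the left exact functor
$[\Gamma_j]$. Skyscraper sheaves are acyclic too. If $F$ and $F\otimes\omega$ are acyclic, the derived functor takes each
$\zeta\in\Ext^2(F,F\otimes\omega)$ to a class $\bar\zeta\in\Ext^2([\Gamma_jF],[\Gamma_j(F\otimes\omega)])$. Put
$\tau_F(\zeta)=\{\iota s,\bar\zeta\}$. This is a $k$-linear form, and $J_j=\tau_Q(\psi\xi)$ by (\ref{cyclic}). By Serre
duality, $\tau_F(\zeta)=\tr(\zeta z_F)$ for a unique $z_F\in\End F$. For $F=\sO_x$ this endomorphism is a scalar $z_x$.

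Let $a:Q\to\sO_x$ and $\zeta\in\Ext^2(\sO_x,Q\otimes\omega)$. By (\ref{cyclic}) we have
$\tau_Q(\zeta a)=\tau_{\sO_x}(a\zeta)$, that is, $\tr(\zeta az_Q)=z_x\tr(\zeta a)$. As $\zeta$ is arbitrary, $az_Q=z_xa$.
So $z_Q$ acts on the fibre at each point $x$ by the scalar $z_x$. Since $X$ is projective, $z_Q$ is multiplication by a
constant, which equals $z_x$ for every $x$. We must see that this constant is not zero.

Take $x$ general. For a sheaf $F$ supported at $x$, the module $\Gamma_j(F)$ is a direct sum over the points
$y\in\pi^{-1}(x)$. The summand for $y$ is $F$ in each degree, with $y_a$ acting by
$u_a\in\widehat\sO_{Y,y}=\widehat\sO_{X,x}$. Consider the summand of $\Gamma_j(\sO_x)$ for $y$. The self-extensions of
$\sO_x$ given by a basis of $T_xX$ induce self-extensions of this summand, and so do $\partial_1,\dots,\partial_{r-2}$. Up
to sign, their Koszul cocycles are $y_a\mapsto\dd_pu_a$, for $p=1,\dots,r$. Their product has the cocycle
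$$y_{a_1}\wedge\dots\wedge y_{a_r}\longmapsto\pm\det(\dd_pu_{a_q})_{p,q}.$$
Since $u_0=1$, only the term $a=0$ contributes to the pairing. The map $\iota s$ acts by $s(y)$, once $\omega=\sO(K)$ is
trivialized at $x$. So if $\zeta$ is the product of the two self-extensions of $\sO_x$, then
$$\tau_{\sO_x}(\zeta)=\pm\sum_{y\in\pi^{-1}(x)}s(y)\det(\dd_pu_a)_{1\leq p,a\leq r}.$$
This is nonzero by Corollary \ref{cover}(2). Thus $z_x\neq0$, and $0=J_j=z_x\tr(\psi\xi)$ gives $\tr(\psi\xi)=0$.
\end{proof}

\begin{theorem}[Uniqueness]\label{uniqueness}
Let $(X,\sO(1))$ be a smooth polarized variety of dimension at least two. If $X$ is a surface of Fano type, there is a
bundle $G$ such that any two vector bundles $E,F$ with $M_G(E)\cong M_G(F)$ are isomorphic. Otherwise, for every $G$
there are bundles $E,F$ with $M_G(E)\cong M_G(F)$ that are not isomorphic even up to ACM summands.
\end{theorem}

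\begin{proof}
For $n\geq3$ this is Proposition \ref{higher}. For surfaces, combine Proposition \ref{criterion} with Propositions
\ref{sufficient} and \ref{necessary}.
\end{proof}

It remains to decide when the correspondence has exactly the shape that it has on the plane.

\begin{theorem}[Existence]\label{existence}
For a smooth polarized surface the following are equivalent.
\begin{enumerate}
\item $X$ is a del Pezzo surface and $\sO(1)$ is a rational multiple of $-K_X$.
\item For some $G$, the functor $M_G$ is an equivalence from the category of vector bundles, modulo maps factoring
through $\add G$, to the category of graded $\Lambda_G$-modules of finite length.
\item For some $G$, the functor $M_G$ induces a bijection from $G$-stable equivalence classes of bundles to isomorphism
classes of graded $\Lambda_G$-modules of finite length.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Every del Pezzo surface has a geometric helix (\cite{KN}, \cite[\S1.3]{BS}), and its members are
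vector bundles \cite[Proposition 4.26]{NV}. These statements pass from $\mathbb C$ to $k$ by the Lefschetz principle.
The sum of one period is a tilting bundle $T$ with
$$\Ext^i(T,T\otimes\omega^{-j})=0\qquad(i>0,\ j\geq0).$$
On $\PP^2$ we take $T=\sO\oplus\sO(1)\oplus\sO(2)$, for the plane polarization. On $\PP^1\times\PP^1$ we take
$T=\sO(-1,0)\oplus\sO\oplus\sO(0,1)\oplus\sO(1,1)$. On the other del Pezzo surfaces $K_X$ is primitive, so the given
polarization is a power of $\omega^{-1}$. In every case the summands of sums of the bundles $T\otimes\omega^j$,
$j\in\mathbb Z$, form a category $\add G$. Serre duality gives $M_G(G)=0$.

The algebra $A=\End T$ has finite global dimension. Under the derived equivalence $\mathbf R\Hom(T,-)$, its dual $A^*$
corresponds to $T\otimes\omega[2]$. So $\Ext^i_A(A^*,A)=0$ for $i>2$, and the global dimension is at most $2$.

We claim that $M_G(E)=0$ implies $E\in\add G$. Let $E\neq0$. After twisting by a power of $\omega$ we may assume that
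$\Hom(T,E)\neq0$ and $\Hom(T\otimes\omega^{-1},E)=0$. Then $\Ext^i(E,T)=0$ for $i>0$, by Serre duality. So the minimal
complex of projective $A$-modules representing $E$ has the form $P^0\to P^1\to P^2$. It is exact in the middle, and
therefore the image of $P^0$ is a second syzygy and is projective. Hence $\Hom(T,E)$ is a nonzero projective summand of
the complex. Thus $E$ has a nonzero summand in $\add G$, and the claim follows by induction on the rank.

In a $G$-sequence $0\to E'\to G_0\to E\to0$ with $G_0\in\add G$, we have $M_G(E')\subset M_G(G_0)=0$, so $E'\in\add G$.
The same argument applies to $T^\vee$ and $E^\vee$. Dualizing, every bundle has an exact sequence
$0\to E\to V^0\to V^1\to0$ with $V^0,V^1\in\add G$. It gives a projective presentation
$$H^0_*(G^\vee\otimes V^0)\to H^0_*(G^\vee\otimes V^1)\to M_G(E)\to0 .$$
A map of modules lifts to the presentations, so $M_G$ is full. A map $E\to F$ that is zero on $M_G$ kills the class of the
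sequence in $\Ext^1(V^1,E)$, so it factors through $V^0$. Finally, any module of finite length is presented by a map
$V^0\to V^1$ in $\add G$. This map is surjective on sheaves, because the module vanishes in large degrees, and its kernel
has the given module.

(2)$\Rightarrow$(3) follows from the Krull--Schmidt theorem.

(3)$\Rightarrow$(1). By assumption $M_G(E)=0$ exactly when $E\in\add G$. As above, every bundle $Q$ then has a $G$-sequence
$0\to V_1\to V_0\to Q\to0$ with $V_0,V_1\in\add G$. Any $G$-sequence $\xi_0\in\Ext^1(Q,Q')$ is the push-out of this one by a
map $V_1\to Q'$, and any $G$-sequence $\xi_1\in\Ext^1(Q',C)$ splits when pulled back to $V_1$. So $G$ kills products. By
Proposition \ref{necessary}, $X$ is of Fano type, and in particular $-K_X$ is big.

By Serre duality $M_G(G\otimes\omega)$ is dual to $M_G(G)=0$, so $G\otimes\omega\in\add G$. Tensoring by $\omega$ therefore
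permutes the finitely many indecomposables of $\add G$, taken up to twist. So $V\otimes\omega^{-a}\cong V(b)$ for some
$V\neq0$ and $a>0$. Taking determinants, $-aK_X$ is numerically equivalent to $\sO(b)$. Since $-K_X$ is big, $b>0$, and
(1) follows.
\end{proof}

\section{Examples}

\begin{example}
Let $X$ be the quadric, with $\Sigma_1=\sO(1,0)$ and $\Sigma_2=\sO(0,1)$. In the notation of \cite{MR1} one has
$M=H^1_*(E)$ and $M_{\Sigma_i}=M\otimes_RH^0_*(\Sigma_i)$. By \cite[Proposition 2.3]{MR1}, the subspaces $W$ and $V$ are
the kernels of the multiplication maps $M_{\Sigma_i}\to H^1_*(E\otimes\Sigma_i)$. So the triple $(M,W,V)$ is determined by
the module of $E$ for $\sO\oplus\Sigma_1^{-1}\oplus\Sigma_2^{-1}$, and \cite{MR1} shows that this bundle satisfies
condition (2) of the main theorem.

Theorem \ref{existence} applies with $G=\sO\oplus\Sigma_1^{-1}$. A module is now a pair of graded vector spaces
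$M=H^1_*(E)$ and $M'=H^1_*(E\otimes\Sigma_1)$, with the sections of $\Sigma_1$ acting as maps $M\to M'$ and those of
$\Sigma_2$ as maps $M'\to M(1)$. The twists of $\sO$ and $\Sigma_2$ give zero, and the twists of $\Sigma_1$ give the simple
modules with $M=0$. Hence the triples of \cite{MR1} correspond to the modules of finite length that have no such simple
summand.
\end{example}

\begin{example}
A smooth surface in $\PP^3$ is of Fano type exactly when its degree is at most three. A cubic surface has indecomposable
ACM bundles of every rank \cite{CH}. Even so, all of its vector bundles are classified, up to $G$-stable equivalence, by
the finite length graded modules over a single algebra $\Lambda_G$. On a surface of degree at least four no finite list
of cohomology modules determines the bundles.
\end{example}

\begin{example}
Smooth toric surfaces and weak del Pezzo surfaces are of Fano type, so Theorem \ref{uniqueness} applies to them with
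every polarization. On the Hirzebruch surfaces $\mathbf F_e$ with $e\geq2$, uniqueness therefore always holds, while the
bijection of Theorem \ref{existence} never does. On the blow-up of $\PP^2$ at $p$ very general points, uniqueness holds if
and only if $p\leq8$.
\end{example}

\begin{example}
It is not enough that $-K_X$ be big. Let $X=\PP(\sO\oplus L)$ over an elliptic curve, with $\deg L>0$, and let $D_-$ and
$D_+$ be the disjoint sections of negative and positive self-intersection. Then $-K_X=D_++D_-$ is big, and this is its
Zariski decomposition. The negative part $D_-$ has coefficient one and serves as the curve of Lemma \ref{curve}. So for
every polarization and every $G$ there are non-isomorphic bundles with the same module.
\end{example}

\end{document}
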